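\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{motivatingquestion}[equation]{Motivating Question}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\uPL}{\underline{\mathrm{PL}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}
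\DeclareMathOperator{\Int}{Int}

\title{Ehrhart reciprocity for Bergman fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a complete fan, the Ehrhart polynomial of Chan, Clader, Klivans, and Ross takes the negative of a convex function to a count of interior lattice points, up to a predictable sign. We determine how much of this reciprocity law persists on Bergman fans. We prove that the predicted sign is correct for all matroids precisely when the Bergman fan has dimension at most two. In higher dimensions it is violated by every matroid containing the Fano plane, although it is correct for all matroids realizable in characteristic zero. Thus, numerical Kawamata--Viehweg vanishing is an inequality for complex hyperplane arrangements that does not extend to matroids. For generalized permutohedra, where the sign is known to be correct, we prove an exact reciprocity formula. From it we deduce a log-concavity theorem that extends the one for $h$-vectors of broken circuit complexes.
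\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out whether the Ehrhart polynomial of a Bergman fan obeys the reciprocity law of a lattice-point count. Chan--Clader--Klivans--Ross \cite{CCKR} attach to the support $X$ of any Ehrhart fan a function $\chi_X$ on the group $\PL(X)$ of integral piecewise-linear functions, and they show that both complete unimodular fans and Bergman fans are Ehrhart. Writing $d=\dim X$, we call
\[
I_X(f):=(-1)^d\chi_X(-f)
\]
the {\bf interior number} of $f$. When $X$ is a vector space and $h_P$ is the support function of a full-dimensional lattice polytope $P$, Ehrhart reciprocity says that $I_X(h_P)$ is the number of interior lattice points of $P$. In particular, it is nonnegative.

Now let $X_\M$ be the support of the Bergman fan $\Sigma_\M$ of a loopless matroid $\M$, and abbreviate $\chi_\M=\chi_{X_\M}$ and $I_\M=I_{X_\M}$. Call a convex function $f\in\PL(X_\M)$ {\bf big} if its volume $\deg(f^d)$ is positive. Support functions of full-dimensional lattice polytopes are examples.

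\begin{motivatingquestion}\label{mq}
Is $I_\M(f)\geq 0$ for every big convex function $f\in\PL(X_\M)$?
\end{motivatingquestion}

There is considerable evidence for a positive answer. If $\M$ is realizable in characteristic zero, the inequality follows from Kawamata--Viehweg vanishing (Remark~\ref{rem:geometry}), and many inequalities for such matroids have turned out to hold for all matroids \cite{AHK,ADH,LS}. Eur--Fink--Larson \cite{EFL} proved the inequality for every matroid when $f$ is the support function of a generalized permutohedron. Their theorem contains the nonnegativity of the leading coefficient $\omega(\M)$ of Speyer's $g$-polynomial, first proved by Berget--Fink \cite{BF}. Cheng conjectured the inequality for all big convex functions that are linear on the cones of $\Sigma_\M$ \cite[Conjecture~5.16]{Cheng1}, and he recently proved his conjecture in rank three \cite{Cheng2}. Since $\chi_\M$ depends only on the support of the fan \cite[Theorem~C]{CCKR}, it is natural to expect that the fan structure plays no role.

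Our first result answers Motivating Question~\ref{mq} in every dimension.

\begin{customthm}{A}[Theorems~\ref{thm:fails} and~\ref{thm:holds}]\label{thm:A}
Let $\M$ be a loopless matroid of rank $d+1$.
\begin{enumerate}
\item If $d\leq 2$, then $I_\M(f)\geq 0$ for every big convex $f\in\PL(X_\M)$.
\item If $d\geq 3$ and some restriction of $\M$ is the Fano matroid, then there is a lattice polytope $P$ such that $h_P$ is big and $I_\M(h_P)=-1$.
\end{enumerate}
\end{customthm}

The smallest example is easy to write down. Let $\M$ be the direct sum of the Fano matroid on $\{1,\dots,7\}$ and a coloop $0$, and let $P$ be the seven-dimensional simplex whose vertices are $2\e_0+2\e_1$ and the indicator vectors of the seven four-element circuits. Then
\begin{equation}\label{eq:example}
\chi_\M(t\,h_P)=\binom{t+3}{3}+4\binom{t+1}{3}-\binom{t}{3},
\end{equation}
so the $h^*$-vector is $(1,0,4,-1)$ and the interior number is $-1$.

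The mechanism behind part (2) is that slicing a lattice polytope produces polytopes that are only rational. For a function $g$ that is linear with rational coefficients on each cone of a unimodular fan $\Sigma$, let $\lceil g\rceil\in\PL(\Sigma)$ be obtained by rounding up the values at the ray generators.

\begin{customthm}{B}[Theorem~\ref{thm:slicing}]\label{thm:B}
Let $\Sigma$ be an Ehrhart fan in $N_\R$ with support $X$. Let $P\subseteq N_\R^\vee\times\R^k$ be a lattice polytope whose projection $Q\subseteq\R^k$ is full-dimensional, and let $P_m$ be its slice over $m\in Q$. If $h_{P_m}$ is linear on the cones of $\Sigma$ for each $m\in\Int(Q)\cap\Z^k$, then
\[
I_{X\times\R^k}(h_P)=\sum_{m\in\Int(Q)\cap\Z^k}I_X\big(\lceil h_{P_m}\rceil\big).
\]
\end{customthm}

The negative summand that we feed into Theorem~\ref{thm:B} is not ours. It is the divisor with which Cascini--Tanaka \cite{CT} showed that Kawamata--Viehweg vanishing for $\mathbb{Q}$-divisors fails on the blowup of the plane at its $\mathbb{F}_2$-points. The strategy of trading a fractional divisor for an integral one in higher dimension goes back to Raynaud \cite{Raynaud}.

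We then return to generalized permutohedra, where the sign is correct, and ask what the interior number equals. Let $E$ be the ground set of $\M$, let $P(\M)$ be its base polytope, let $\Delta=\conv\{\e_i\mid i\in E\}$, and let $\alpha=h_{-\Delta}$. For a lattice generalized permutohedron $P\subseteq\R^E$, define
\[
P^\flat:=\{x\in\R^E\mid x+\Delta\subseteq P+P(\M)\}.
\]

\begin{customthm}{C}[Theorem~\ref{thm:reciprocity}]\label{thm:C}
Let $\M$ be a loopless matroid and $P$ a lattice generalized permutohedron of dimension $|E|-1$. If $P^\flat$ is empty, then $I_\M(h_P)=0$. Otherwise, $P^\flat$ is a lattice generalized permutohedron, and
\[
I_\M(h_P)=\chi_\M(h_{P^\flat}-\alpha).
\]
\end{customthm}

When $\M$ is Boolean, the right-hand side counts the interior lattice points of $P$, so Theorem~\ref{thm:C} extends classical reciprocity. The polytope $P^\flat$ is a version of the diagonal Dilworth truncation that Berget--Fink \cite{BF} introduced to study $\omega(\M)$; see also \cite{Wang}. The formula turns the interior number into an intersection number. This gives a short proof of the sign found by Eur--Fink--Larson, and it yields the following stronger statement.

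\begin{customthm}{D}[Theorem~\ref{thm:logconcave}]\label{thm:D}
In the setting of Theorem~\ref{thm:C}, suppose that $P^\flat$ is nonempty, and write
\[
I_\M(h_P+k\alpha)=\sum_{i=0}^d a_i\binom{k+i-1}{i}.
\]
Then $a_0,\dots,a_d$ is a nonnegative log-concave sequence with no internal zeros.
\end{customthm}

For $P=\Delta$, the $a_i$ form the $h$-vector of the reduced broken circuit complex of $\M$, read backward, whose log-concavity is a theorem of Ardila--Denham--Huh \cite{ADH}.

One question is left open. The functions in Theorem~\ref{thm:A}(2) are linear only on a proper refinement of $\Sigma_\M$, so we neither prove nor disprove Cheng's conjecture in rank at least four. What Theorem~\ref{thm:A} shows is that his rank-three theorem holds for every fan structure, and that in higher rank no argument depending only on the support can prove the conjecture.

\subsection*{Plan of the paper}
Section~\ref{sec:background} fixes conventions and collects the facts about Ehrhart polynomials that we use. Section~\ref{sec:slicing} proves the slicing formula. The two parts of Theorem~\ref{thm:A} are proved in Sections~\ref{sec:fails} and~\ref{sec:holds}, and Section~\ref{sec:permutohedra} contains the proofs of Theorems~\ref{thm:C} and~\ref{thm:D}.

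\section{Ehrhart polynomials of Bergman fans}\label{sec:background}

In this section, we recall the needed results of \cite{CCKR} and \cite{LLPP}, and we make the Ehrhart polynomial explicit in rank three.

\subsection{Ehrhart fans}
Let $N$ be a lattice with dual $N^\vee$, and let $\Sigma$ be a unimodular fan in $N_\R$. We write $u_\rho$ for the generator of a ray $\rho$, and $\delta_\rho\in\PL(\Sigma)$ for the function with value $1$ at $u_\rho$ and $0$ at the other ray generators. The quotient of $\PL(\Sigma)$ by the linear functions is $\uPL(\Sigma)$. The fan $\Sigma$ is {\bf Ehrhart} if its star fans $\Sigma^\rho$ are Ehrhart and there is a function $\chi_\Sigma\colon\uPL(\Sigma)\to\Z$ with $\chi_\Sigma(0)=1$ and
\begin{equation}\label{eq:recursion}
\chi_\Sigma(f)=\chi_\Sigma(f-\delta_\rho)+\chi_{\Sigma^\rho}(f^\rho)
\end{equation}
for all $f$ and $\rho$. Here $f^\rho$ is the class induced on the star fan. We use the following results of \cite{CCKR}.
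\begin{itemize}
\item The function $\chi_\Sigma$ is a polynomial with leading term $\deg(f^d)/d!$, where $d=\dim\Sigma$.
\item Both the Ehrhart property and the value $\chi_\Sigma(f)$ depend only on the support of $\Sigma$.
\item Complete unimodular fans and Bergman fans are Ehrhart. So are products of Ehrhart fans, and $\chi$ is multiplicative on products.
\item Let $Z_\Sigma$ be the complex toric variety of $\Sigma$, and let $\O(f)=\O(\sum f(u_\rho)D_\rho)$. There is a linear map $\widetilde\chi_\Sigma\colon K(Z_\Sigma)\to\Z$ with $\widetilde\chi_\Sigma(\O(f))=\chi_\Sigma(f)$.
\end{itemize}

\begin{lemma}\label{lem:unique}
If $\Sigma$ is Ehrhart, then $\widetilde\chi_\Sigma$ is the unique linear map taking the value $1$ on the structure sheaf of every orbit closure $V(\sigma)$.
\end{lemma}

\begin{proof}
We have $[\O_{V(\sigma)}]=\prod_{\rho\in\sigma(1)}(1-[\O(-\delta_\rho)])$. Repeated use of \eqref{eq:recursion} gives $\widetilde\chi_\Sigma(\O_{V(\sigma)})=\chi_{\Sigma^\sigma}(0)=1$. These classes generate $K(Z_\Sigma)$, by the localization sequence for the stratification by tori.
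\end{proof}

A function $f\in\PL(X)$ is {\bf convex} if, for each $v\in X$, some real linear function $\ell$ satisfies $\ell(v)=f(v)$ and $\ell\leq f$ on a neighborhood of $v$ in $X$. The support function $h_P(v)=\max_{p\in P}\langle p,v\rangle$ of a lattice polytope restricts to a convex function on any $X$.

\subsection{Matroids and set functions}
Let $\M$ be a loopless matroid of rank $d+1$ on $E$, and let $N=\Z^E/\Z\e_E$, where $\e_S=\sum_{i\in S}\e_i$. The cones of $\Sigma_\M$ are spanned by the vectors $\e_F$ as $F$ runs over a chain of nonempty proper flats. We write $\delta_F$ for the function attached to the ray through $\e_F$. We fix an element of $E$ and represent points of $N_\R$ by vectors $x$ that vanish at this element. In this way, a polytope in $\R^E$ with constant coordinate sum has a support function on $N_\R$, whose class does not depend on the chosen element. The class of $h_{-\Delta}$ is $\alpha=\sum_{F\ni i}\delta_F$, for any $i\in E$.

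A {\bf set function} is a map $u\colon 2^E\to\Z$ with $u(\emptyset)=0$. It defines the class
\[
[u]=\sum_F u(F)\delta_F-u(E)\alpha\in\uPL(\Sigma_\M),
\]
where the sum is over nonempty proper flats, and every class arises in this way. Note that $[u]$ depends only on the values of $u$ on flats, and that adding $\alpha$ amounts to lowering $u(E)$ by one. Lattice generalized permutohedra $P$ correspond to submodular set functions via $u(S)=h_P(\e_S)$, and then $[u]=[h_P]$. We usually omit the brackets.

The star of $\Sigma_\M$ at $\e_F$ is $\Sigma_{\M|F}\times\Sigma_{\M/F}$. Let $\mathbf 1_F$ be the set function with value $1$ at $F$ and $0$ elsewhere, let $u|F$ be the restriction of $u$ to subsets of $F$, and let $(u/F)(S)=u(F\cup S)-u(F)$. Then \eqref{eq:recursion} reads
\begin{equation}\label{eq:setrecursion}
\chi_\M(u)-\chi_\M(u-\mathbf 1_F)=\chi_{\M|F}(u|F)\,\chi_{\M/F}(u/F).
\end{equation}

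Let $A(\M)$ be the Chow ring of $\Sigma_\M$, that is, the ring of piecewise-polynomial functions modulo the ideal generated by linear functions. It vanishes in degrees above $d$. Let $\deg_\M$ be its degree map, extended by zero in degrees below $d$. For a set function $u$, define $c(u)=\sum_jc_j(u)\in A(\M)$ by expanding the function that equals
\[
\prod_j(1+x_{w_j})^{u(\{w_1,\dots,w_j\})-u(\{w_1,\dots,w_{j-1}\})}\quad\text{ where }\quad x_{w_1}\geq x_{w_2}\geq\cdots.
\]
Then $c(u+u')=c(u)c(u')$. Moreover, $c$ sends $\alpha_S:=-\min_{i\in S}x_i$ to $1/(1-\alpha_S)$, and in particular it sends $\alpha=\alpha_E$ to $1/(1-\alpha)$. The classes $\alpha_S$ generate $\uPL(\Sigma_\M)$, so $c$ is the restriction to line bundles of the exceptional isomorphism of \cite{BEST,LLPP}. By \cite[Theorem~B]{CCKR} and the formula for the Euler characteristic in \cite[Section~1]{LLPP}, we therefore have
\begin{equation}\label{eq:HRR}
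\chi_\M(u)=\deg_\M\Big(\frac{c(u)}{1-\alpha}\Big).
\end{equation}

\subsection{Rank three}
In rank three, the Ehrhart polynomial has the same form as the Riemann--Roch formula on a blowup of the plane, whether or not the matroid is realizable. We write $G\cdot G'$ for $\deg(GG')$, and $C_\rho$ for the class of $\delta_\rho$.

\begin{proposition}\label{prop:rankthree}
Let $\M$ be a simple matroid of rank three, and let $\Sigma$ be a unimodular refinement of $\Sigma_\M$. Then $\uPL(\Sigma)$ has an orthogonal basis $H,E_1,\dots,E_s$ with $s\geq 3$, $H=\alpha$, $H^2=1$, and $E_j^2=-1$. Setting $K=-3H+\sum E_j$, every ray satisfies
\[
C_\rho^2+K\cdot C_\rho=-2\qquad\text{and}\qquad H\cdot C_\rho\in\{0,1\}.
\]
For $G=bH-\sum m_jE_j$, we have
\begin{equation}\label{eq:RR}
\chi_\M(G)=1+\frac{G\cdot(G-K)}{2}=\binom{b+2}{2}-\sum_j\binom{m_j+1}{2},
\end{equation}
and hence $I_\M(G)=\binom{b-1}{2}-\sum_j\binom{m_j}{2}$. When $\Sigma=\Sigma_\M$, the $E_j$ are the classes $\delta_F$ of the rank-two flats, and a set function $u$ has
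\[
b=\sum_{i\in E}u(i)-u(E)\qquad\text{and}\qquad m_F=\sum_{i\in F}u(i)-u(F).
\]
\end{proposition}

\begin{proof}
For distinct rays, $C_\rho\cdot C_{\rho'}$ is $1$ if they span a cone and $0$ otherwise. Also $C_\rho^2=-a_\rho$, where the generators of the rays adjacent to $\rho$ sum to $a_\rho u_\rho$. On $\Sigma_\M$, we have $a_F=1$ for each rank-two flat $F$, and the relations in $\uPL(\Sigma_\M)$ are $\delta_i=H-\sum_{F\ni i}\delta_F$. This gives the statements about the basis, about $K$, and about $u$ for $\Sigma_\M$.

A unimodular refinement of a two-dimensional unimodular fan is reached by a sequence of stellar subdivisions. Each one adds an orthogonal basis element $E_j$ with $E_j^2=-1$, which is the class of the new ray, and subtracts $E_j$ from the classes of the two neighboring rays. The statements about $K$ and $H$ are preserved.

Finally, \cite[Section~3.3]{CCKR} gives $\chi_\Sigma(G)=1+\sum_\rho(1-a_\rho/2)G(u_\rho)+G^2/2$. Since $K\cdot C_\rho=a_\rho-2$, this is \eqref{eq:RR}.
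\end{proof}

\section{The slicing formula}\label{sec:slicing}

The aim of this section is to compute interior numbers on $X\times\R^k$ in terms of those on $X$. The result is a numerical counterpart of the description of torus actions by polyhedral divisors \cite{AH}.

Let $P\subseteq N_\R^\vee\times\R^k$ be a lattice polytope, and let $Q$ be its projection to $\R^k$. For $m\in\Int(Q)\cap\Z^k$, linear programming duality shows that the slice $P_m=\{w\mid(w,m)\in P\}$ has support function
\begin{equation}\label{eq:slice}
h_{P_m}(x)=\min_{y\in\R^k}\big(h_P(x,y)-\langle m,y\rangle\big).
\end{equation}

\begin{theorem}\label{thm:slicing}
Let $\Sigma$ be an Ehrhart fan in $N_\R$ with support $X$. Suppose that $Q$ is full-dimensional and that $h_{P_m}$ is linear on the cones of $\Sigma$ for each $m\in\Int(Q)\cap\Z^k$. Then
\[
I_{X\times\R^k}(h_P)=\sum_{m\in\Int(Q)\cap\Z^k}I_X\big(\lceil h_{P_m}\rceil\big).
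\]
\end{theorem}

Choose a unimodular fan $\widetilde\Sigma$ with support $X\times\R^k$ such that $h_P$ is linear on each cone and each cone projects into a cone of $\Sigma$. This fan is Ehrhart, and the projection induces a proper toric morphism $\pi\colon Z_{\widetilde\Sigma}\to Z_\Sigma$. We separate the proof into two lemmas. The first does not involve $P$, and it is also valid for $k=0$.

\begin{lemma}\label{lem:push}
We have $\widetilde\chi_{\widetilde\Sigma}=\widetilde\chi_\Sigma\circ\pi_*$ on $K(Z_{\widetilde\Sigma})$.
\end{lemma}

\begin{lemma}\label{lem:fiber}
In $K(Z_\Sigma)$, we have
\[
\pi_*[\O(-h_P)]=(-1)^k\sum_{m\in\Int(Q)\cap\Z^k}[\O(-\lceil h_{P_m}\rceil)].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:slicing}]
Apply $\widetilde\chi_\Sigma$ to Lemma~\ref{lem:fiber}, use Lemma~\ref{lem:push}, and multiply by $(-1)^{\dim X+k}$.
\end{proof}

Both lemmas rest on Demazure's formula \cite[Section~3.5]{Fulton}. For a fan with support $C$ and a piecewise-linear function $f$ on it, the part of $H^i(\O(-f))$ of weight $w$ is
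\begin{equation}\label{eq:demazure}
H^i(C,C\setminus Z_w;\C),\qquad\text{where}\qquad Z_w=\{v\in C\mid\langle w,v\rangle\geq f(v)\}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:push}]
Let $\widetilde\sigma\in\widetilde\Sigma$, and let $\sigma$ be the smallest cone of $\Sigma$ containing its image. Then $V(\widetilde\sigma)\to V(\sigma)$ is a proper toric morphism induced by a surjection of lattices. Over the affine chart of $V(\sigma)$ given by a cone $\tau$, the support $C$ of the fan of $V(\widetilde\sigma)$ is the full preimage of $\tau$.

Apply \eqref{eq:demazure} with $f=0$. Both $C$ and $C\setminus Z_w$ are convex. So the cohomology vanishes unless $w\geq 0$ on $C$, in which case it is one-dimensional and lies in degree zero. Such $w$ are exactly the pullbacks of the lattice points of $\tau^\vee$. Hence $R\pi_*\O_{V(\widetilde\sigma)}=\O_{V(\sigma)}$, and Lemma~\ref{lem:unique} finishes the proof.
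\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fiber}]
Fix $\sigma\in\Sigma$. The preimage of the chart $U_\sigma$ has a fan with support $C=\sigma\times\R^k$. Let $\sigma^\circ$ be the relative interior of $\sigma$, and fix a weight $(w,m)\in N^\vee\times\Z^k$. Since $C$ is a manifold with boundary, duality identifies the group \eqref{eq:demazure} with the dual of $H_c^{\dim\sigma+k-i}(Y)$, where
\[
Y=\{(x,y)\in\sigma^\circ\times\R^k\mid h_P(x,y)-\langle m,y\rangle\leq\langle w,x\rangle\}.
\]
Each nonempty fiber of $Y\to\sigma^\circ$ is a closed polyhedron with recession cone
\[
\{y\in\R^k\mid h_Q(y)\leq\langle m,y\rangle\}.
\]
This cone contains no line, because $Q$ is full-dimensional. It is zero exactly when $m\in\Int(Q)$.

If $m\notin\Int(Q)$, each nonempty fiber is an unbounded polyhedron containing no line. Such a polyhedron has no compactly supported cohomology, so neither does $Y$.

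If $m\in\Int(Q)$, then by \eqref{eq:slice}, the set $Y$ maps properly and with contractible fibers onto
\[
\{x\in\sigma^\circ\mid h_{P_m}(x)\leq\langle w,x\rangle\}.
\]
Recall that $h_{P_m}$ is linear on $\sigma$. If $w\geq h_{P_m}$ on $\sigma$, this set is $\sigma^\circ$, and we obtain a one-dimensional group in degree $i=k$. Otherwise the set is empty or homeomorphic to a closed half-space, and we obtain nothing. Since $w$ is integral, the condition $w\geq h_{P_m}$ on $\sigma$ is equivalent to $w\geq\lceil h_{P_m}\rceil$ on $\sigma$.

Thus $R^i\pi_*\O(-h_P)$ vanishes for $i\neq k$. The sheaf $R^k\pi_*\O(-h_P)$ is a direct sum, over $m\in\Int(Q)\cap\Z^k$, of equivariant coherent sheaves that have the same character as $\O(-\lceil h_{P_m}\rceil)$ on every $U_\sigma$. The character determines the equivariant $K$-class on $U_\sigma$. An equivariant $K$-class on a smooth toric variety is determined by its restrictions to the charts \cite[Section~6]{VV}. The lemma follows.
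\end{proof}

The slicing formula shows that, once we allow products with vector spaces, the sign rule for lattice polytopes is equivalent to a sign rule for rational ones.

\begin{corollary}\label{cor:criterion}
Let $X$ be the support of an Ehrhart fan. The following are equivalent.
\begin{enumerate}
\item $I_{X\times\R^k}(h_P)\geq 0$ for every $k$ and every full-dimensional lattice polytope $P$.
\item $I_X(\lceil h_R\rceil)\geq 0$ for every full-dimensional rational polytope $R\subseteq N_\R^\vee$ and every unimodular fan with support $X$ on whose cones $h_R$ is linear.
\end{enumerate}
\end{corollary}

\begin{proof}
Interior slices of a full-dimensional polytope are full-dimensional, so (2) implies (1). Conversely, choose $k\geq1$ such that $(k+1)R$ is a lattice polytope, and define $P$ by
\[
h_P(x,y)=\max\big((k+1)h_R(x)-y_1-\dots-y_k,\;y_1,\;\dots,\;y_k\big).
\]
The only interior lattice point of $Q$ is $0$, and $P_0=R$. So $I_{X\times\R^k}(h_P)=I_X(\lceil h_R\rceil)$.
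\end{proof}

\section{Reciprocity fails in dimension three}\label{sec:fails}

In this section, we prove the negative half of Theorem~\ref{thm:A}. Let $\F$ be the Fano matroid on $\{1,\dots,7\}$.

\begin{theorem}\label{thm:fails}
Let $\M$ be a loopless matroid of rank at least four that has $\F$ as a restriction. Then there is a lattice polytope $P$ such that $h_P$ is big on $X_\M$ and $I_\M(h_P)=-1$.
\end{theorem}

We first treat the smallest case, and then show that adding elements does not change the answer.

\subsection{The Fano plane and a coloop}
The four-element circuits of $\F$ are the complements of its seven lines. Represent points of $X_\F$ by vectors with $x_1=0$, and define
\[
g(x)=\max_C\sum_{i\in C}x_i,
\]
where $C$ ranges over these circuits. The support of the Bergman fan of the direct sum of $\F$ and $k$ coloops is $X_\F\times\R^k$. For $k=1$, the simplex $P$ from the introduction has support function
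\[
f(x,y)=\max(g(x),2y).
\]

\begin{proposition}\label{prop:fano}
We have $I_{X_\F\times\R}(f)=-1$, and the Ehrhart polynomial of $f$ is given by \eqref{eq:example}. In particular, $f$ is big.
\end{proposition}

\begin{proof}
A circuit $C$ meets a line $F$ in at most two points. Given $i\in F$, the complement of any line not through $i$ contains $i$ and meets $F$ in exactly two points. So a single circuit attains the maximum at both $\e_i$ and $\e_F$, and $g$ is linear on the cones of $\Sigma_\F$.

Let $u$ be a set function with values $1$ on points, $2$ on lines, and $4$ on the ground set. Then $g$ takes the value $u(S)-4\cdot|S\cap\{1\}|$ at $\e_S$ for each proper flat $S$. For an integer $j\geq1$, it follows that $\lceil jg/2\rceil$ is the class of a set function with values $\lceil j/2\rceil$, $j$, and $2j$ on points, lines, and the ground set. In the notation of Proposition~\ref{prop:rankthree}, this class has $b=7\lceil j/2\rceil-2j$, and it has $m_F=m:=3\lceil j/2\rceil-j$ for all seven lines. Its interior number $\binom{b-1}{2}-7\binom m2$ is as follows.
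\[
\begin{array}{c|ccccc}
j&1&2&3&4&5\\\hline
(b,m)&(5,2)&(3,1)&(8,3)&(6,2)&(11,4)\\
I_\F(\lceil jg/2\rceil)&-1&1&0&3&3
\end{array}
\]

For $t\geq1$, the polytope $tP$ projects onto $[0,2t]$, and its slice over $2t-j$ has support function $jg/2$. Theorem~\ref{thm:slicing} gives
\[
I_{X_\F\times\R}(tf)=\sum_{j=1}^{2t-1}I_\F(\lceil jg/2\rceil),
\]
which equals $-1$, $0$, and $6$ for $t=1,2,3$. Hence the polynomial $t\mapsto\chi(tf)$, which has degree at most three, takes the values $1,1,0,-6$ at $t=0,-1,-2,-3$. So does the right-hand side of \eqref{eq:example}. Its leading coefficient is $4/3!$, so $\deg(f^3)=4$.
\end{proof}

The class with $(b,m)=(5,2)$ is the divisor of \cite{CT}. What lets us reach dimension three is that it is the round-up of \emph{half} of an integral convex function, so that a single extra dimension clears the denominator.

\subsection{Adding elements}
The next result says that interior numbers are unchanged by extensions that preserve the rank.

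\begin{proposition}\label{prop:deletion}
Let $\M'$ be the restriction of a loopless matroid $\M$ to a spanning subset $E'$, and let $p\colon X_\M\to X_{\M'}$ be the coordinate projection. Then $\chi_\M(f\circ p)=\chi_{\M'}(f)$ for every $f\in\PL(X_{\M'})$.
\end{proposition}

\begin{proof}
First suppose that $f$ is linear on the cones of $\Sigma_{\M'}$. The product of $\alpha^i$ with the Bergman cycle of a matroid is the Bergman cycle of its $i$th truncation. The set $E'$ spans each truncation of $\M$, and the Bergman cycle of a matroid pushes forward to that of any spanning restriction. Therefore $\deg_\M(\alpha^i\,p^*\xi)=\deg_{\M'}(\alpha^i\xi)$ for all $\xi\in A(\M')$. Since $c(f\circ p)=p^*c(f)$, the claim follows from \eqref{eq:HRR}. Line bundles span the $K$-ring, so we conclude that
\begin{equation}\label{eq:finepullback}
\widetilde\chi_{\Sigma_\M}\circ p^*=\widetilde\chi_{\Sigma_{\M'}}\quad\text{ on }K(Z_{\Sigma_{\M'}}).
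\end{equation}

For general $f$, choose a unimodular refinement $\Sigma'$ of $\Sigma_{\M'}$ on whose cones $f$ is linear, and let $\pi'\colon Z_{\Sigma'}\to Z_{\Sigma_{\M'}}$ be the induced morphism. The map $p$ is surjective on lattices and sends each ray generator of $\Sigma_\M$ to a ray generator or to zero. So $p\colon Z_{\Sigma_\M}\to Z_{\Sigma_{\M'}}$ is locally a product of projections and of maps $(z_1,\dots,z_a)\mapsto z_1\cdots z_a$. It is thus flat with reduced Cohen--Macaulay fibers, and it is smooth over the dense torus.

It follows that the fiber product of $p$ and $\pi'$ is normal, and hence is the toric variety of a refinement of $\Sigma_\M$. Choose a unimodular refinement $\Sigma$ of that fan, with induced morphism $\pi\colon Z_\Sigma\to Z_{\Sigma_\M}$. Toric varieties have rational singularities, so flat base change gives
\[
\pi_*[\O(f\circ p)]=p^*\pi'_*[\O(f)].
\]
Now apply \eqref{eq:finepullback}, together with Lemma~\ref{lem:push} for $\pi$ and for $\pi'$.
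\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fails}]
Let $\M$ have rank $k+3$, where $k\geq1$. Extending a basis of $\F$ to a basis of $\M$ gives a spanning restriction $\M'$ that is the direct sum of $\F$ and $k$ coloops. On $X_{\M'}=(X_\F\times\R)\times\R^{k-1}$, take the product of the simplex in Proposition~\ref{prop:fano} with the cube $[0,2]^{k-1}$. The cube has one interior lattice point and $\chi$ is multiplicative, so the support function of the product is big and has interior number $-1$. By Proposition~\ref{prop:deletion}, its pullback to $X_\M$ has the same Ehrhart polynomial.
\end{proof}

Lengthening a side of the cube shows that interior numbers are unbounded below in every dimension $d\geq4$. Nor can the sign be repaired by a fixed dilation.

\begin{corollary}
For every $t\geq1$, there are a loopless matroid $\M$ of rank $t+3$ and a full-dimensional lattice polytope $P$ with $I_\M(t\,h_P)=-1$.
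\end{corollary}

\begin{proof}
On $X_\F\times\R^t$, let $h_P=\max(g,2y_1,y_2,\dots,y_t)$. The polytope $P$ is full-dimensional, because the indicator vectors of the seven circuits are linearly independent. The projection of $tP$ to $\R^t$ is the simplex $\{m\geq0\mid m_1/2+m_2+\dots+m_t\leq t\}$, whose only interior lattice point is $(1,\dots,1)$. By \eqref{eq:slice}, the slice over this point has support function $g/2$. Now apply Theorem~\ref{thm:slicing}.
\end{proof}

\begin{remark}\label{rem:geometry}
Suppose that $\M$ is realized by an arrangement over an algebraically closed field, and let $\Sigma$ be a unimodular refinement of $\Sigma_\M$, which we may take to be quasi-projective. Over this field, the closure $W$ of the arrangement complement in $Z_\Sigma$ is smooth and projective, and it meets each $V(\sigma)$ transversely in a smooth rational variety. By Lemma~\ref{lem:unique} and Serre duality, $I_\M(f)=\chi(W,K_W+\O(f))$. A big convex function gives a nef and big line bundle. In characteristic zero, Kawamata--Viehweg vanishing then shows that $I_\M(f)\geq0$. In characteristic two, Proposition~\ref{prop:fano} gives a smooth rational threefold and a big, globally generated line bundle $L$ with $\chi(W,K_W+L)=-1$.
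\end{remark}

\section{Reciprocity holds in dimension two}\label{sec:holds}

We now prove the positive half of Theorem~\ref{thm:A}. For functions that are linear on the cones of $\Sigma_\M$, it is due to Cheng \cite{Cheng2}. The proof below is a numerical form of Noether's classical reduction of plane curves by quadratic transformations.

\begin{theorem}\label{thm:holds}
If $\M$ is a loopless matroid of rank at most three, then $I_\M(f)\geq0$ for every big convex $f\in\PL(X_\M)$.
\end{theorem}

In rank one, $I_\M(f)=1$. In rank two, $I_\M(f)=\deg(f)-1\geq 0$. So assume that $\M$ has rank three. Removing parallel elements does not change $X_\M$ or its lattice, so we may assume that $\M$ is simple. Choose a unimodular refinement $\Sigma$ of $\Sigma_\M$ on whose cones $f$ is linear. In the notation of Proposition~\ref{prop:rankthree}, define
\[
\mathcal E=\{G\in\uPL(\Sigma)\mid\chi_\M(G)\geq1\text{ and }G\cdot H\geq0\}.
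\]
On an actual surface, these classes would be effective. The next two lemmas provide all that we need of this.

\begin{lemma}\label{lem:effective}
If $f\in\PL(\Sigma)$ is convex and $G\in\mathcal E$, then $f\cdot G\geq0$.
\end{lemma}

\begin{lemma}\label{lem:weyl}
The set $\mathcal E$ is preserved by the group $\mathcal W$ generated by the permutations of the $E_j$ and the reflection $G\mapsto G+(G\cdot R)R$, where $R=H-E_1-E_2-E_3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:holds}]
The group $\mathcal W$ preserves the intersection form and $K$, so it preserves $I_\M$. By the two lemmas, every class in the orbit $\mathcal Wf$ pairs nonnegatively with $\mathcal E$, and in particular with $H$ and the $E_j$. So we may choose $f'=bH-\sum m_jE_j$ in this orbit with $b$ minimal and
\[
m_1\geq m_2\geq\dots\geq m_s\geq0.
\]
The reflection changes $b$ by $b-m_1-m_2-m_3$, so minimality gives $b\geq m_1+m_2+m_3$.

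If $m_3\geq1$, then
\begin{align*}
(f')^2+m_3\,K\cdot f'&=b(b-3m_3)-\sum_jm_j(m_j-m_3)\\
&\geq(b-m_1)(m_1-m_3)+(b-m_2)(m_2-m_3)\geq0.
\end{align*}
Hence $K\cdot f'\geq-(f')^2/m_3\geq-(f')^2$, and $I_\M(f')=1+\big((f')^2+K\cdot f'\big)/2\geq1$.

If $m_3=0$, then $I_\M(f')=\binom{b-1}{2}-\binom{m_1}{2}-\binom{m_2}{2}$. When $m_2=0$, this is nonnegative because $(f')^2>0$ forces $m_1\leq b-1$. When $m_2\geq1$, it is nonnegative because $b\geq m_1+m_2$ and
\[
\binom{m_1+m_2-1}{2}=\binom{m_1}{2}+\binom{m_2}{2}+(m_1-1)(m_2-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:effective}]
Convexity at $u_\rho$ gives $f\cdot C_\rho\geq0$ for every ray. Convexity at the origin shows that the class of $f$ is a nonnegative real combination of the $C_\rho$. So if $G\cdot C_\rho\geq0$ for all $\rho$, we are done.

Otherwise, choose $\rho$ with $G\cdot C_\rho<0$, and let $G'=G-C_\rho$. Then $f\cdot G\geq f\cdot G'$. By Proposition~\ref{prop:rankthree},
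\[
\chi_\M(G')=\chi_\M(G)-G\cdot C_\rho-1\geq1\qquad\text{and}\qquad G\cdot H\geq G'\cdot H\geq-1.
\]
Formula \eqref{eq:RR} shows that a class with $b=-1$ has $\chi_\M\leq0$. Therefore $G'\in\mathcal E$, and we may repeat the argument with $G'$.

It remains to see that this process stops. By \eqref{eq:RR}, only finitely many classes in $\mathcal E$ have $b\leq G\cdot H$. No class is visited twice, because a nonempty sum of the $\delta_\rho$ is not linear. Indeed, a linear function that is nonnegative at all the $\e_i$ is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weyl}]
The group $\mathcal W$ preserves $\chi_\M$. So we need only show that $G=bH-\sum m_jE_j\in\mathcal E$ satisfies $2b-m_1-m_2-m_3\geq0$. Suppose instead that $m_1+m_2+m_3\geq2b+1$. If $b=0$, some $m_j$ is positive, and \eqref{eq:RR} gives $\chi_\M(G)\leq0$. If $b\geq1$, convexity of $m\mapsto\binom{m+1}{2}$ gives
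\[
\sum_{j=1}^3\binom{m_j+1}{2}\geq\frac{(2b+1)(b+2)}{3}\geq\binom{b+2}{2},
\]
and again $\chi_\M(G)\leq0$. Both cases contradict $G\in\mathcal E$.
\end{proof}

\section{Reciprocity for generalized permutohedra}\label{sec:permutohedra}

In this final section, we prove Theorems~\ref{thm:C} and~\ref{thm:D}. The idea is to pass to the adjoint class by Serre duality, and then to strip off its fixed part one ray at a time without changing the Ehrhart polynomial.

\subsection{Removing the fixed part}
Let $\M$ be a loopless matroid of rank $d+1$ on $E$. Its {\bf canonical class} is given by the set function $\kappa$ with $\kappa(S)=\rk(S)-1$ for $\emptyset\neq S\neq E$ and $\kappa(E)=\rk(E)$.

Let $f$ be a submodular set function, and put $g=f+\rk$. The {\bf Dilworth truncation} of $g-1$ is the set function
\[
D(S)=\min\Big\{\sum_q\big(g(S_q)-1\big)\;\Big|\;S=\bigsqcup_q S_q\text{ with each }S_q\text{ nonempty}\Big\}.
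\]
It is submodular, and a vector $x$ satisfies $x(S)\leq D(S)$ for all $S$ if and only if $x(S)\leq g(S)-1$ for all nonempty $S$ \cite[Section~48.1]{Schrijver}. For a nonempty flat $F$, define
\[
j(F)=g(F)-1-D(F)\geq0.
\]

\begin{lemma}\label{lem:vanishing}
Let $F$ be a nonempty flat, possibly $E$, and let $F=\bigsqcup S_q$ be a partition attaining the minimum in $D(F)$. Put $\epsilon=\sum_qf(S_q)-f(F)$, which is nonnegative by submodularity. Then
\[
\chi_{\M|F}(D|F-i\alpha)=0\qquad\text{for }\;1\leq i\leq j(F)+\epsilon.
\]
\end{lemma}

\begin{proof}
We have $D(F)\leq\sum_qD(S_q)\leq\sum_q(g(S_q)-1)=D(F)$, so equality holds throughout. Since $D$ is submodular, it follows that $D(S)=\sum_qD(S\cap S_q)$ for all $S\subseteq F$. Hence $c(D|F)$ is the product of the pullbacks of the classes $c(D|S_q)\in A(\M|S_q)$ along the coordinate projections. It therefore vanishes in degrees above
\[
\sum_q\big(\rk(S_q)-1\big)=D(F)-\sum_qf(S_q)=\rk(F)-1-j(F)-\epsilon.
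\]
By \eqref{eq:HRR}, the number in question is $\deg_{\M|F}\big(c(D|F)(1-\alpha)^{i-1}\big)$. For $i$ in the given range, the class inside has no term of degree $\rk(F)-1$.
\end{proof}

\begin{proposition}\label{prop:fixedpart}
For every $k\in\Z$, we have
\[
\chi_\M(\kappa+f+k\alpha)=\chi_\M\big(D+(k-1-j(E))\alpha\big).
\]
\end{proposition}

\begin{proof}
The class on the left is that of a set function $u$ with $u(F)=g(F)-1$ on nonempty proper flats and $u(E)=g(E)-k$. The class on the right has values $D(F)$ on these flats and the same value on $E$.

Pass from the first to the second by lowering the values one unit at a time, treating the flats in order of increasing rank. When the value at $F$ is lowered, the current function $u$ already agrees with $D$ on all smaller flats, and $u(F)=D(F)+i$ for some $1\leq i\leq j(F)$. So $[u|F]=[D|F]-i\alpha$ on $\Sigma_{\M|F}$. By Lemma~\ref{lem:vanishing} and \eqref{eq:setrecursion}, the step does not change $\chi_\M(u)$.
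\end{proof}

We also need Serre duality for matroids, which is due to Larson--Li--Payne--Proudfoot \cite{LLPP}. We include a proof in our notation, since it is now immediate.

\begin{lemma}\label{lem:serre}
For every set function $u$, we have $I_\M(u)=\chi_\M(\kappa+u)$.
\end{lemma}

\begin{proof}
We show by induction on $d$ that $\chi'(u):=(-1)^d\chi_\M(\kappa-u)$ equals $\chi_\M(u)$. The case $d=0$ is trivial, so let $d\geq1$. For a nonempty proper flat $F$, the functions $(\kappa+\mathbf 1_F)|F$ and $(\kappa+\mathbf 1_F)/F$ are the canonical classes of $\M|F$ and $\M/F$. By \eqref{eq:setrecursion} and the induction hypothesis,
\[
\chi'(u)-\chi'(u-\mathbf 1_F)=\chi_{\M|F}(u|F)\,\chi_{\M/F}(u/F).
\]
So $\chi'-\chi_\M$ is constant, and we evaluate it at $-\alpha$. By \eqref{eq:HRR}, $\chi_\M(-i\alpha)=0$ for $1\leq i\leq d$. Proposition~\ref{prop:fixedpart} with $f=0$ has $D=0$ and $j(E)=d$, so it gives $\chi_\M(\kappa+\alpha)=\chi_\M(-d\alpha)=0$. Thus $\chi'(-\alpha)=0=\chi_\M(-\alpha)$.
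\end{proof}

\subsection{The reciprocity formula}
Let $P$ be a lattice generalized permutohedron with submodular function $f$, so that $g=f+\rk$ is the submodular function of $P+P(\M)$. Then
\[
P^\flat=\{x\mid x(E)=g(E)-1\text{ and }x(S)\leq g(S)-1\text{ for all }S\neq\emptyset\}.
\]
This is empty if $j(E)>0$, and it is the base polytope of $D$ if $j(E)=0$.

\begin{theorem}\label{thm:reciprocity}
Suppose that $P$ has dimension $|E|-1$. If $P^\flat$ is empty, then $I_\M(h_P)=0$. Otherwise, for every $k\in\Z$,
\[
I_\M(h_P+k\alpha)=\chi_\M\big(h_{P^\flat}+(k-1)\alpha\big)=\sum_{i=0}^d\binom{k+i-1}{i}\deg_\M\big(c_{d-i}(D)\,\alpha^i\big).
\]
In particular, $I_\M(h_P)=\chi_\M(h_{P^\flat}-\alpha)=\deg_\M(c_d(D))$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:serre} and Proposition~\ref{prop:fixedpart} give
\[
I_\M(h_P+k\alpha)=\chi_\M\big(D+(k-1-j(E))\alpha\big).
\]
If $j(E)=0$, this is the first equality, and the second follows by expanding $c(D)(1-\alpha)^{-k}$ in \eqref{eq:HRR}.

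If $j(E)>0$, a partition $E=\bigsqcup S_q$ attaining $D(E)$ has at least two parts. If $\sum_qf(S_q)$ were equal to $f(E)$, then each $x(S_q)$ would be constant on $P$, contradicting $\dim P=|E|-1$. So $\epsilon\geq1$ in Lemma~\ref{lem:vanishing}. Taking $F=E$ and $i=j(E)+1$ there gives $I_\M(h_P)=0$.
\end{proof}

\subsection{Log-concavity}
We use two results of Berget--Eur--Spink--Tseng \cite[Sections~7 and~9]{BEST} about the tautological classes $\mathcal S_\M$ and $\mathcal Q_\M$ on the permutohedral variety. First, $\deg_\M$ is integration against the top Chern class of $\mathcal Q_\M$. Second, for any two matroids $\M$ and $\mathcal N$ on the same ground set, the numbers $\int\alpha^i\,c_j(\mathcal S_{\mathcal N}^\vee)\,c_l(\mathcal Q_\M)$ are the coefficients of a denormalized Lorentzian polynomial. The total Chern class of $\mathcal S_{\mathcal N}^\vee$ is $c(\rk_{\mathcal N})$ in our notation. Together, these say that for loopless $\M$ the sequence
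\begin{equation}\label{eq:BEST}
\deg_\M\big(c_{d-i}(\rk_{\mathcal N})\,\alpha^i\big),\qquad i=0,\dots,d,
\end{equation}
is nonnegative and log-concave with no internal zeros.

\begin{theorem}\label{thm:logconcave}
If $P^\flat$ is nonempty, then the numbers $a_i=\deg_\M(c_{d-i}(D)\,\alpha^i)$ in Theorem~\ref{thm:reciprocity} form a nonnegative log-concave sequence with no internal zeros.
\end{theorem}

\begin{proof}
Adding a modular function to $D$ multiplies $c(D)$ by powers of classes $1+x_i$, each of which equals $1$ in $A(\M)$. So we may assume that $D$ is nondecreasing and positive on singletons.

Choose a surjection $\varpi\colon\widetilde E\to E$ whose fiber over $i$ has $D(i)$ elements. The formula
\[
\rk_{\mathcal N}(A)=\min_{S\subseteq E}\big(D(S)+|A\setminus\varpi^{-1}(S)|\big)
\]
defines a matroid $\mathcal N$ on $\widetilde E$ with $\rk_{\mathcal N}(\varpi^{-1}(S))=D(S)$ for all $S$ \cite[Section~44.6b]{Schrijver}.

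Let $\widetilde\M$ be the matroid on $\widetilde E$ obtained from $\M$ by replacing each $i$ with the parallel class $\varpi^{-1}(i)$. The map $x\mapsto x\circ\varpi$ identifies $\Sigma_\M$ with $\Sigma_{\widetilde\M}$. Under this identification, $\alpha$ corresponds to $\alpha$, and $c(D)$ corresponds to $c(\rk_{\mathcal N})$. So the $a_i$ form the sequence \eqref{eq:BEST} for the pair $\widetilde\M$ and $\mathcal N$.
\end{proof}

\begin{remark}
For $P=\Delta$, we have $P^\flat=P(\M)$. The $a_i$ are then the degrees of the Chern--Schwartz--MacPherson cycles of $\M$, up to sign, so $\sum a_iz^{i+1}$ is the Tutte evaluation $T_\M(z,0)$ \cite{LRS}. This is the case treated in \cite{ADH}. For $P=P(\M)$ with $\M$ connected, the interior number is $\omega(\M)$ \cite{EFL}. Theorem~\ref{thm:reciprocity} then expresses $\omega(\M)$ as a Chern number of the Dilworth truncation of $2\rk-1$.
\end{remark}

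\end{document}
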